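# Minimization of two-way automata is PSPACE-complete, even from a DFA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a given DFA has an equivalent two-way automaton with $k$ states is PSPACE-complete, for deterministic and for non-deterministic two-way automata. For DFA with $N$ states over two letters, it is even PSPACE-hard to tell whether $N^{\varepsilon}$ states suffice or $N^{1-\varepsilon}$ are needed. The proof is phrased in terms of the immersions of Gauwin, Muscholl and Raskin, which place several languages in one transition graph. The largest number of these languages that share a word determines how far a two-way automaton can compress a counter, and this number is hard to approximate.

## 1. Introduction

Two-way finite automata may move their head in both directions on the input. Rabin and Scott [RS59] and Shepherdson [She59] proved that they accept only regular languages, but they can be exponentially smaller than one-way deterministic automata (DFA). Their size has been a central topic of descriptional complexity since Sakoda and Sipser [SS78] asked for the cost of determinizing them (see [Pig12] for a survey). A DFA can be minimized in polynomial time, whereas two-way automata have no comparable canonical form. This leaves a basic algorithmic question: given a DFA, how hard is it to find the smallest equivalent two-way automaton?

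*Minimization from a DFA.* If the input is itself a two-way automaton, then even emptiness is PSPACE-hard, as follows from Kozen's theorem on intersections of DFA [Koz77]. Hardness of minimization then reflects only the succinctness of the input. Starting from a DFA removes this effect.

Jiang and Ravikumar [JR93] began the systematic study of such conversion problems. They showed that going from a DFA to a minimal one-way automaton is PSPACE-complete for non-deterministic targets and NP-complete for unambiguous ones. NP-hardness persists under very limited non-determinism [Mal04, BM12]. For one-way non-deterministic targets, polynomial inapproximability factors are known under cryptographic assumptions [GS07] and under $\mathrm{P}\ne\mathrm{NP}$ [GH07, CHHK14].

These worst-case reductions do not carry over to two-way targets. Their lower bounds count the states needed to cross a position of the input once, while a two-way automaton may cross it many times. To our knowledge the two-way case has remained open, with not even NP-hardness known.

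We show that the problem is PSPACE-complete, for both deterministic and non-deterministic two-way automata. Unless $\mathrm{P}=\mathrm{PSPACE}$, it cannot be approximated in polynomial time within $N^{1-\varepsilon}$, where $N$ is the size of the DFA. The exponent is optimal, since returning the DFA achieves the factor $N$. For finite languages the same factor is excluded unless $\mathrm{P}=\mathrm{NP}$.

Our argument has some features in common with the proof by Gauwin, Muscholl and Raskin [GMR20] that minimizing visibly pushdown automata is NP-complete. They place a family of languages in one transition graph, called an *immersion*. Languages that are not in conflict may share states, so a coloring of the conflicts gives a small automaton. Counting cycles of prime length rule out other savings. We use their notion of immersion to describe the digits of a counter. In our setting, a two-way automaton can use a different coloring at each place of the input, because it can go back and recompute what a color means. Its size then depends on the largest number of languages in *simultaneous* conflict, which takes the problem from NP to PSPACE.

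*Further related work.* Several of our ingredients are known. Cho and Huynh [CH91] arranged DFA in a ring so that a commonly accepted word acts as a counter, in order to prove hardness of aperiodicity. Checking a counter that is written explicitly on the tape is a classical small-space technique [SHL65]. Condon, Feigenbaum, Lund and Shor [CFLS95] used debate systems to show that the largest number of given DFA with a common word is PSPACE-hard to approximate within some polynomial factor. We need control over the parameters of this gap, and obtain it directly by fingerprinting computations, in the manner of Lipton [Lip90]. Lemma 2.3 is the usual pumping argument for two-way devices on unary inputs [SHL65, Gef91, MP00].

Lower bounds for two-way automata on explicit families of languages continue to be studied, see for instance [GHK26] and the exponential bound for determinization announced in [OAI26]. These results do not address the computation of the minimal size for a given language.

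## 2. Automata

### 2.1. Two-way automata

A *two-way non-deterministic automaton* (2NFA) is a tuple $\mathcal C=\langle Q,\Sigma,q_0,F,\Delta\rangle$ with
$$\Delta\subseteq Q\times(\Sigma\cup\{\vdash,\dashv\})\times Q\times\{-1,+1\}.$$
On input $w$ the tape contains ${\vdash}\,w\,{\dashv}$. A run starts on $\vdash$ in state $q_0$ and never leaves the tape. It is accepting if it ends on $\dashv$ in a state of $F$. The automaton is *deterministic* (a 2DFA) if it has at most one transition for each state and symbol. Other usual conventions change the number of states by at most a constant factor, which the gap in Theorem 2.2 absorbs. All DFA in this paper are complete.

*Minimization.* For a regular language $L$, let $\mathrm{det}(L)$ and $\mathrm{nd}(L)$ be the least number of states of a 2DFA and of a 2NFA for $L$, respectively. If $L$ has a DFA with $N$ states, then $\mathrm{nd}(L)\le\mathrm{det}(L)\le N$.

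> **Min2DFA**
> **Input:** a DFA for a language $L$, and an integer $k$
> **Question:** is $\mathrm{det}(L)\le k$?

The problem Min2NFA is defined in the same way with $\mathrm{nd}(L)$. For $0<\varepsilon<1/2$ we also consider a promise problem.

> **Gap$_\varepsilon$**
> **Input:** a minimal DFA with $N\ge2$ states for a language $L\subseteq\{0,1\}^*$, such that $\mathrm{det}(L)\le N^{\varepsilon}$ or $\mathrm{nd}(L)\ge N^{1-\varepsilon}$
> **Question:** is $\mathrm{det}(L)\le N^{\varepsilon}$?

Our main results are the following two theorems.

**Theorem 2.1.** *Min2DFA and Min2NFA are PSPACE-complete, already over a two-letter alphabet.*

**Theorem 2.2.** *For every $0<\varepsilon<1/2$, the problem Gap$_\varepsilon$ is PSPACE-hard. Its restriction to finite languages is coNP-hard.*

*Proof of Theorem 2.1.* If the DFA has at most $k$ states, the answer is yes. Otherwise we enumerate all two-way automata of the required kind with at most $k$ states. Shepherdson's construction [She59], which applies equally to 2NFA, turns each of them into a DFA whose states are tables of $O(k^2)$ bits and whose transitions are computable in polynomial time. A word on which this DFA and the given one differ can be guessed letter by letter. By Savitch's theorem, both problems are in PSPACE.

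Hardness follows from Theorem 2.2 with $\varepsilon=1/3$ and $k=\lfloor N^{1/3}\rfloor$. ∎

We prove Theorem 2.2 through an intermediate problem, called Overlap. Proposition 2.4 relates it to two-way automata, and Section 3 shows that it is hard. The only lower bound on two-way automata that we need comes from the next lemma.

**Lemma 2.3.** *Let $\mathcal C$ be a 2NFA with $k$ states, let $D=\mathrm{lcm}(1,\dots,k)$, and let $u$ be a non-empty word. If $\mathcal C$ accepts $u^t$ for some $t>k$, then it accepts $u^{t+D}$.*

*Proof.* Cut an accepting run on $u^t$ at every visit to an endmarker. It suffices to replace each piece by a piece on $u^{t+D}$ that connects the same states on the same endmarkers. A piece from $\vdash$ to $\vdash$ can be kept, because $u^t$ is a prefix of $u^{t+D}$. A piece from $\dashv$ to $\dashv$ can be kept because $u^t$ is also a suffix.

Consider a piece from $\vdash$ to $\dashv$. For $1\le j\le k+1$, let $\tau_j$ be the first time at which it scans the first letter of the $j$-th copy of $u$. There are $i<j$ such that the states at times $\tau_i$ and $\tau_j$ are equal. Write the piece as $\alpha\beta\gamma$, where $\beta$ goes from $\tau_i$ to $\tau_j$. Then $\beta$ scans no endmarker, returns to its starting state, and moves the head $(j-i)|u|$ cells to the right. Moreover, $j-i$ divides $D$.

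On $u^{t+D}$ we run $\alpha$, then the translates of $\beta$ by $0,\ (j-i)|u|,\ 2(j-i)|u|,\dots,D|u|$ cells, and finally the translate of $\gamma$ by $D|u|$ cells. Each of these translations maps every cell of $u^t$ to a cell of $u^{t+D}$ with the same letter, and the last one maps $\dashv$ to $\dashv$. So this is a valid piece. Pieces from $\dashv$ to $\vdash$ are symmetric. ∎

### 2.2. Immersions and two-way minimization

*Immersions.* Following [GMR20], an *immersion* for languages $L_0,\dots,L_{p-1}\subseteq\Sigma^*$ is a finite deterministic transition graph $\mathcal A$ in which each index $a$ has an initial state $\iota_a$ and a set $F_a$ of final states, making $\mathcal A$ a DFA for $L_a$. Its *size* is its number of states. We take the transition function to be total.

*Local colorings.* For $w\in\Sigma^*$ let $S(w)=\{a : w\in L_a\}$. We regard the indices in $S(w)$ as being in conflict at $w$, since $w$ does not tell them apart. The *overlap* of the immersion is $\max_w|S(w)|$. The *color of $a$ at $w$*, for $a\in S(w)$, is the number of elements of $S(w)$ smaller than $a$. If the overlap is $r$, then all colors lie in $\{0,\dots,r-1\}$. The word $w$ and the color together determine $a$.

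For example, take $L_0=\{x,y\}$, $L_1=\{y,z\}$ and $L_2=\{z,x\}$, where $x,y,z$ are letters. Any two indices are in conflict at some word, so a single coloring of all conflicts needs three colors. However, the overlap is 2. The index 1 has color 1 at $y$ and color 0 at $z$.

> **Overlap**
> **Input:** an integer $n$, and an immersion for $p>n$ languages whose overlap is either at most $n$ or equal to $p$
> **Question:** is the overlap at most $n$?

*Counters.* Let $c\ge1$ and $\#\notin\Sigma$. For $t\ge0$, write $t_0,t_1,\dots$ for the digits of $t$ in base $p$, starting with the least significant one. Define
$$R_t=L_{t_0}\#\,L_{t_1}\#\cdots L_{t_{c-1}}\#,\qquad K=R_0R_1\cdots R_{p^c-1}.$$
A word of $(\Sigma^*\#)^c$ is called a *line*, and its $c$ factors from $\Sigma^*$ are its *blocks*. Thus $K^*$ counts lines along a cycle of length $p^c$, and $K$ makes one turn of this cycle. Each block $w$ gives partial information on one digit of the counter, namely that the digit lies in $S(w)$.

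**Proposition 2.4.** *Let $p$ be a prime, and let $\mathcal A$ be an immersion of size $m$ and overlap $r$ for non-empty languages $L_0,\dots,L_{p-1}$. Let $X$ be $K$ or $K^*$.*

1. *A DFA for $X$ with $cp^cm+2$ states can be built in time polynomial in this number and in $|\Sigma|$. Every DFA for $X$ has at least $p^c$ states.*
2. *If $r=p$, then $\mathrm{nd}(X)\ge p^c$.*
3. *We have $\mathrm{det}(X)=O(c^2p^3m\cdot r^c)$, with an absolute constant.*

*Proof.* (1) The DFA has the states $(t,j,s)$, with $0\le t<p^c$, $0\le j<c$ and $s$ a state of $\mathcal A$. It also has a sink and a single final state $q_f$. Letters of $\Sigma$ update $s$. The letter $\#$ leads from $(t,j,s)$ to the sink if $s\notin F_{t_j}$. Otherwise it leads to $(t',j',\iota_{t'_{j'}})$, where $(t',j')$ is the pair following $(t,j)$ in lexicographic order, or to $q_f$ if $(t,j)$ is the last pair. For $K$, the initial state is $(0,0,\iota_0)$ and every letter leads from $q_f$ to the sink. For $K^*$, the initial state is $q_f$, and it has the same outgoing transitions as $(0,0,\iota_0)$.

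For the lower bound, choose $u_t\in R_t$ and consider the prefixes $u_0\cdots u_{t-1}$ for $1\le t\le p^c$. The suffix $u_t\cdots u_{p^c-1}$ completes the $t$-th prefix to a word of $X$. Appended to any other of these prefixes, it gives a number of lines that is not divisible by $p^c$. So the prefixes lead to distinct states.

(2) Let $w$ belong to all the $L_a$, and let $u=(w\#)^c$. Then $u\in R_t$ for every $t$. Hence $u^{p^c}\in X$, while $u^t\notin X$ whenever $p^c$ does not divide $t$. Suppose that a 2NFA with $k<p^c$ states accepts $X$. By Lemma 2.3 it accepts $u^{p^c+D}$, where $D=\mathrm{lcm}(1,\dots,k)$. But the prime power $p^c>k$ does not divide $D$, a contradiction.

(3) We describe the 2DFA as a program with finitely many bounded variables, whose values form the state. A first sweep checks that the input is a sequence of lines. The empty word is accepted exactly when $X=K^*$. Assume now that there are $T\ge1$ lines, and let $w_{t,j}$ be block $j$ of line $t$, both numbered from 0. The input is in $K^*$ if and only if $w_{t,j}\in L_{t_j}$ for all $t,j$ and $p^c$ divides $T$. It is in $K$ if and only if, in addition, $T=p^c$.

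We say that the head is *at* a block $w$ if it scans the $\#$ that follows $w$. The program has three procedures, each of which starts and ends at the same block $w$.

- $\mathrm{test}(b)$ moves left to the preceding $\#$ or $\vdash$, and then runs $\mathcal A$ on $w$ from $\iota_b$. It succeeds if $w\in L_b$.
- $\mathrm{encode}(a)$ calls $\mathrm{test}(0),\dots,\mathrm{test}(a)$. If the last call fails, the input is rejected. Otherwise it returns the number of earlier successes, which is the color of $a$ at $w$.
- $\mathrm{decode}(k)$ calls $\mathrm{test}(0),\mathrm{test}(1),\dots$ and returns the argument of the $(k+1)$-th successful call. This is the index that has color $k$ at $w$.

The procedures use two indices $a,b<p$, a count of at most $p$ successes, and a state of $\mathcal A$. These variables take $O(p^3m)$ values altogether and are shared by all calls.

The program also has registers $k_0,\dots,k_{c-1}\in\{0,\dots,r-1\}$. After it has processed line $t$, the following invariant holds:

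> $w_{t',j}\in L_{t'_j}$ for all $t'\le t$ and all $j$, and each $k_j$ is the color of $t_j$ at $w_{t,j}$.

Line 0 is processed by setting $k_j:=\mathrm{encode}(0)$ at $w_{0,j}$, for each $j$. If line $t$ has been processed and is not followed by $\dashv$, the program sets a carry bit $e:=1$ and does the following for $j=0,\dots,c-1$:

- (a) go to $w_{t,j}$ and set $a:=\mathrm{decode}(k_j)$;
- (b) set $(a,e):=\big((a+e)\bmod p,\ \lfloor (a+e)/p\rfloor\big)$;
- (c) go to $w_{t+1,j}$ and set $k_j:=\mathrm{encode}(a)$.

The register $k_j$ is unchanged before round $j$, so step (a) returns $t_j$. Step (b) is addition with carry and yields the digit $(t+1)_j$. Step (c) rejects exactly when $w_{t+1,j}\notin L_{(t+1)_j}$, and otherwise stores the required color. Hence the invariant is preserved. If $X=K$ and $e=1$ after the last round, then the input has more than $p^c$ lines and is rejected.

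After processing the last line, the program decodes each $k_j$ at $w_{T-1,j}$. It moves to $\dashv$ and accepts if and only if all these digits are $p-1$, that is, if $p^c$ divides $T$. So it accepts exactly $X$.

Every move between blocks passes at most $c$ separators, and their number is fixed by $j$ and the current instruction. The instruction, the index $j$, the carry and a count of separators therefore take $O(c^2)$ values. Multiplying by $O(p^3m)$ for the procedures and by $r^c$ for the registers gives the bound. ∎

In the example above, the proposition gives a 2DFA with $O(c^22^c)$ states. If one new letter is added to all three languages, every 2NFA needs $3^c$ states.

**Remark 2.5.** Let $\varphi$ be a morphism that maps the letters of $\Sigma\cup\{\#\}$ to distinct binary words of a common length $\ell$. Proposition 2.4 also holds for $\varphi(X)$, with the upper bounds multiplied by a factor that depends only on $\ell$. The DFA stores the part of the current codeword read so far. The 2DFA first checks that its input is a sequence of codewords, and then simulates each step by reading one codeword and walking to a neighboring one. Both lower bound proofs apply to the images of the words they use, since $\varphi(w)\in\varphi(X)$ if and only if $w\in X$.

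## 3. Overlap is PSPACE-hard

We need hardness when $p$ is an arbitrarily large polynomial in $n$, with an immersion whose size is a fixed polynomial in $p$. Each language $L_a$ will check a claimed computation by means of a fingerprint that depends on $a$.

*Notations.* Let $p$ be a prime and $0\le a<p$. The *fingerprint* of a word $C=C_1\cdots C_n$ over $\{0,\dots,p-1\}$ is
$$h_a(C)=\sum_{i=1}^n C_i\,a^{i-1}\bmod p,\qquad\text{where }0^0=1.$$

**Remark 3.1.** If $C\neq C'$ both have length $n$, then $h_a(C)=h_a(C')$ for fewer than $n$ values of $a$. Indeed, the difference is a non-zero polynomial in $a$ of degree less than $n$ over $\mathbb F_p$.

By padding, some PSPACE-complete language is accepted by a deterministic one-tape Turing machine that never leaves the cells of its input. Fix such a machine. Its configurations on inputs of length $n$ are words of length $n$ over a fixed alphabet $\Gamma=\{1,\dots,g\}$. A letter records a tape symbol and, in the scanned cell, the state. It is *accepting* if it records the accepting state.

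The $i$-th letter of the successor $\mathrm{next}(C)$ is a fixed function of $C_{i-1},C_i,C_{i+1}$, with a dummy value beyond both ends. Halting configurations are their own successors. We extend the local function arbitrarily, so that $\mathrm{next}$ is defined on all of $\Gamma^n$. Call $x\in\Gamma^n$ *positive* if some word $\mathrm{next}^t(x)$ contains an accepting letter. Deciding whether $x$ is positive is PSPACE-hard.

**Lemma 3.2.** *Given $x\in\Gamma^n$ with $n\ge1$ and a prime $p>g$, one can build, in time polynomial in $n$ and $p$, an immersion of size $O(np^4)$ for non-empty languages $L_0,\dots,L_{p-1}$ over $\Gamma\cup\{\diamond\}$. Its overlap is $p$ if $x$ is positive, and at most $n$ otherwise.*

*Proof.* A *candidate* is a word $C^0\diamond C^1\diamond\cdots C^t\diamond$, with $t\ge0$ and all rows $C^i$ in $\Gamma^n$, such that $C^0=x$ and $C^t$ contains an accepting letter. The language $L_a$ consists of the candidates that satisfy
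$$h_a(\mathrm{next}(C^i))=h_a(C^{i+1})\quad\text{for all }i<t,$$
together with the word $\diamond^{a+1}$. This extra word makes $L_a$ non-empty and lies in no other $L_b$.

While it reads the row $C^i$, a DFA for $L_a$ stores its position in the row, the last two letters, and three residues modulo $p$. These are $h_a(\mathrm{next}(C^{i-1}))$, if $i>0$, and the partial sums of $h_a(C^i)$ and of $h_a(\mathrm{next}(C^i))$. The last sum runs one letter behind the input and is completed on reading $\diamond$, where the comparison is also made. The powers of $a$ depend only on the position, so they are built into the transitions. Constantly many flags suffice to check the conditions on $C^0$ and $C^t$, and $O(p)$ further states handle $\diamond^{a+1}$. This gives $O(np^3)$ states. The immersion is the disjoint union of these $p$ DFA.

If $x$ is positive, then its sequence of successors, up to the first one with an accepting letter, is a candidate that lies in every $L_a$. If $x$ is not positive, then every candidate has some $i$ with $\mathrm{next}(C^i)\ne C^{i+1}$. By Remark 3.1 it lies in fewer than $n$ of the languages. ∎

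For finite languages we start from 3-colorability instead.

**Lemma 3.3.** *Let $G$ be a graph with $v$ vertices and $e\ge1$ edges, let $n=v+2e$, and let $p\ge3$ be a prime. One can build, in time polynomial in $n$ and $p$, an immersion of size $O(np^2)$ for non-empty finite languages $L_0,\dots,L_{p-1}$ over $\{0,1,2,\diamond\}$. Its overlap is $p$ if $G$ is 3-colorable, and at most $n$ otherwise.*

*Proof.* Number the vertices $1,\dots,v$, and let $\nu(2i-1)$ and $\nu(2i)$ be the ends of the $i$-th edge. A candidate is now a word $yz$, with $y\in\{0,1,2\}^v$ and $z\in\{0,1,2\}^{2e}$, such that $z_{2i-1}\ne z_{2i}$ for all $i$. Put $\hat y=y_{\nu(1)}\cdots y_{\nu(2e)}$. Then $G$ is 3-colorable if and only if some candidate satisfies $z=\hat y$.

Let $L_a$ consist of $\diamond^{a+1}$ and the candidates with $h_a(z)=h_a(\hat y)$. The difference $h_a(z)-h_a(\hat y)$ is a linear form in the letters of $yz$. A DFA for $L_a$ thus needs only the position, the last letter and one partial sum, which gives $O(np)$ states. We again take the disjoint union. A candidate with $z=\hat y$ lies in every $L_a$. By Remark 3.1, any other candidate lies in fewer than $2e$ of the languages. ∎

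The two lemmas and Proposition 2.4 now give the gap.

*Proof of Theorem 2.2.* Let $c=\lceil10/\varepsilon\rceil$ and consider $x\in\Gamma^n$. We may assume that $n$ exceeds a constant depending on $\varepsilon$, because the finitely many smaller instances can be replaced by fixed larger ones with the same answer. By Bertrand's postulate there is a prime $p$ with $n^c<p\le2n^c$, and trial division finds one in polynomial time.

Lemma 3.2 gives an immersion of size $m=O(p^5)$ over a fixed alphabet. Let $L=\varphi(K^*)$, with $\varphi$ as in Remark 2.5. We build a DFA for $L$ by Proposition 2.4(1) and minimize it. This takes polynomial time since $c$ is fixed. As $n$ is large, the number $N$ of states satisfies
$$p^c\le N\le p^{c+6}.$$

If $x$ is not positive, then the overlap $r$ is at most $n$, so $r^c<p$. By Proposition 2.4(3) we have $\mathrm{det}(L)=O(c^2p^9)$, and therefore
$$\mathrm{det}(L)\le p^{10}\le N^{10/c}\le N^{\varepsilon}.$$
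If $x$ is positive, then the overlap is $p$, and Proposition 2.4(2) gives
$$\mathrm{nd}(L)\ge p^c\ge N^{c/(c+6)}\ge N^{1-\varepsilon}.$$
Since PSPACE is closed under complement, Gap$_\varepsilon$ is PSPACE-hard.

For the second claim, use Lemma 3.3 in place of Lemma 3.2 and take $L=\varphi(K)$. This language is finite, and the same estimates hold. The first case now occurs exactly when $G$ is not 3-colorable. ∎

**Corollary 3.4.** *Let $0<\delta<1$ and $d\ge1$. Suppose that a polynomial-time algorithm turns every binary DFA, with $N$ states and language $L$, into an equivalent 2NFA with at most $\mathrm{det}(L)^d\cdot N^{1-\delta}$ states. Then $\mathrm{P}=\mathrm{PSPACE}$. If such an algorithm exists for finite languages, then $\mathrm{P}=\mathrm{NP}$.*

*Proof.* Choose $0<\varepsilon<\delta/(d+1)$. On a yes-instance of Gap$_\varepsilon$, the output has at most $N^{d\varepsilon+1-\delta}<N^{1-\varepsilon}$ states. On a no-instance it has at least $N^{1-\varepsilon}$ states. So counting the states of the output decides Gap$_\varepsilon$. ∎

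## Conclusions

Finding a smallest two-way automaton for a DFA is PSPACE-complete, and the trivial approximation factor has the best possible exponent unless $\mathrm{P}=\mathrm{PSPACE}$. The small automata in our reduction are deterministic, while the lower bound holds for non-deterministic ones. The hardness therefore extends to every class in between, such as unambiguous two-way automata. It also holds when transitions are counted instead of states, since a binary 2DFA with $k$ states has at most $4k$ transitions, and a 2NFA with $k$ reachable states has at least $k-1$.

We leave open the exact complexity for finite languages. The construction also does not cover one-letter alphabets, or sweeping automata, which cannot turn back inside the input to decode a color.
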